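\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm,stmaryrd,enumitem}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\subs}[1]{\par\medskip\refstepcounter{theorem}\noindent{\bf\thetheorem. #1.}}

\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\sL{\mathscr{L}}
\def\sX{\mathscr{X}}
\def\sY{\mathscr{Y}}
\def\fa{\mathfrak{a}}
\def\ord{\mathrm{ord}}
\def\Bir{\mathrm{Bir}}
\def\bir{\mathrm{bir}}
\def\dlt{\mathrm{dlt}}
\def\red{\mathrm{red}}

\title{A direct proof of the formula for birational zeta functions}
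\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biesbrouck, Budur, Nicaise, and Veys expressed the birational zeta function of a reduced divisor in terms of any dlt modification. We give a simpler proof of their theorem, including its local version. The dlt components of the contact loci are matched bijectively with weighted strata of the modification, so that the formula becomes a sum of geometric series. Weak factorization is not needed, and the minimal model program enters only through the existence of one dlt modification.
\end{abstract}

\maketitle

\section{Introduction}

\subs{Motivation} Throughout, $X$ is a smooth quasi-projective complex variety of dimension $n$, $D$ is a non-zero reduced divisor on $X$, and $\Sigma$ is a closed subset of the support of $D$. Write $\sL_m(X)$ for the space of $m$-jets on $X$. For $m\ge 1$, the {\it $m$-contact locus} is
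$$
\sX_m(X,D,\Sigma):=\{\gamma\in\sL_m(X)\mid \ord_\gamma(D)=m,\ \gamma(0)\in\Sigma\}.
$$
The classes of these loci in the Grothendieck ring of varieties are the coefficients, up to normalization, of the motivic zeta function, which Denef and Loeser \cite{DL98} computed on a log resolution.

Biesbrouck, Budur, Nicaise, and Veys \cite{BBNV} found a counterpart of that computation in which Grothendieck classes give way to birational classes, and log resolutions to dlt modifications. The purpose of this note is to prove their formula term by term.

\subs{Birational classes} Let $\bZ[\Bir_\bC]$ be the free abelian group on the birational equivalence classes $\{V\}$ of irreducible complex varieties, with the product $\{V\}\{V'\}=\{V\times V'\}$. For reducible $V$, the symbol $\{V\}$ means the sum of the classes of the irreducible components. Put $\cL=\{\bA^1\}$.

\subs{Main result} For a prime divisor $E$ over $X$, put $N_E=\ord_E(D)$, and let $\nu_E-1$ be the coefficient of $E$ in the relative canonical divisor. One calls $\ord_E$ a {\it dlt valuation} if $E$ lies over $D$ and is a divisor on some projective dlt modification of $(X,D)$, see \ref{subNot}. It is a {\it dlt $m$-valuation} if moreover $N_E$ divides $m$.

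Each dlt $m$-valuation with center in $\Sigma$ determines an irreducible component of $\sX_m(X,D,\Sigma)$, given by the arcs that meet $E$ with order $m/N_E$ at a general point. This is a theorem of \cite{B+}, which we reprove in \ref{subArcs}. With $\sX_m^{\dlt}$ the union of these components, the {\it birational zeta function} is
$$
Z^{\bir}_{X,D,\Sigma}(T):=\sum_{m\ge1}\{\sX_m^{\dlt}\}\cL^{-mn}T^m\quad\in\bZ[\Bir_\bC][\cL^{-1}]\llbracket T\rrbracket .
$$

\begin{theorem}[{\cite[Theorems 1.4 and 2.13]{BBNV}}]\label{thmMain}
Let $\mu:(Y,\Delta)\to(X,D)$ be a dlt modification, not necessarily projective or $\bQ$-factorial. Let $E_i$, $i\in S$, be the irreducible components of $\Delta$, and put $N_i=N_{E_i}$, $\nu_i=\nu_{E_i}$, and $E_I=\bigcap_{i\in I}E_i$. Then
$$
Z^{\bir}_{X,D,\Sigma}(T)=\sum_{\emptyset\ne I\subset S}\ \sum_{\substack{Z\subset E_I\\ \mu(Z)\subset\Sigma}}\{Z\}\prod_{i\in I}\frac{\cL}{\cL^{\nu_i}T^{-N_i}-1},
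$$
where $Z$ runs over irreducible components of $E_I$. In particular, if $\Sigma$ is the support of $D$,
$$
Z^{\bir}_{X,D}(T)=\sum_{\emptyset\ne I\subset S}\{E_I\}\prod_{i\in I}\frac{\cL}{\cL^{\nu_i}T^{-N_i}-1}.
$$
\end{theorem}

The proof in \cite{BBNV} has two parts. First, the right-hand side is shown to be independent of $\mu$, by following it along a weak factorization and the resulting subdivisions of dual complexes, as in \cite{dFKX}. Then, for each $m$, the two sides are compared modulo $T^{m+1}$ on a minimal model of an $m$-separating log resolution. A second run of the minimal model program, together with \cite{B+}, shows that this model is still $m$-separating.

We need neither part. We show that both sides are the same sum over the divisorial valuations of log discrepancy zero for $(Y,\Delta)$. The main tool is the blow-up of the intersection of two boundary divisors, which performs one step of the Euclidean algorithm on the values of a valuation. It enumerates these valuations (Lemma \ref{lemCount}). It also extracts each of them on an explicit projective dlt modification (Proposition \ref{propExtract}), because its fibers are too small to create unwanted divisors over the singular locus.

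That the formula can be derived from a description of the dlt valuations as monomial valuations is observed, without proof, in \cite[Remark 2.15]{BBNV}, and we follow that suggestion. The sum over valuations is equivalent to \cite[Proposition 2.14]{BBNV}, obtained there from the proof of the main theorem. Lemmas \ref{lemIndep}, \ref{lemCount}, and \ref{lemArcs} are standard, cf.\ \cite{KM,dFKX,ELM}, and we include their short proofs. The same blow-ups are used on smooth varieties to build separating resolutions \cite[Lemma 2.9]{BFLN}, whereas extraction on dlt pairs is usually done with the minimal model program \cite[\S1.4]{Ko}. The idea behind Proposition \ref{propComp}, ruling out inclusions between families of arcs by the positivity of $K_Y+\Delta$, is due to \cite{B+} and goes back to \cite[Lemma 2.3]{BFLN}. Here it is applied directly on a dlt modification, with no separating resolution.

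\subs{Outline} In \ref{subNot} we state the results that we quote. In \ref{subVal} we describe the dlt valuations, and in \ref{subArcs} the components of the contact loci attached to them. The summation is done in \ref{subProof}.

\section{Proof of the main result}

\subs{Notation and terminology}\label{subNot} A {\it valuation} will mean $v=q\cdot\ord_E$, where $q\in\bZ_{>0}$ and $E$ is a prime divisor over the variety in question. Centers are regarded as closed subsets. We put $\{v\}:=\{E\}$, which depends only on the residue field of $v$.

All our pairs $(Y,\Delta)$ consist of a normal variety and a reduced divisor, with $K_Y+\Delta$ $\bQ$-Cartier. The {\it log discrepancy} of $v$ is $A_{Y,\Delta}(v):=q(1+a(E,Y,\Delta))$, where $a(E,Y,\Delta)$ is the discrepancy. We write $A_X(v):=A_{X,0}(v)=q\nu_E$. We call $v$ an {\it lc valuation} of $(Y,\Delta)$ if $A_{Y,\Delta}(v)=0$.

The pair is {\it dlt} if there is an open $U\subset Y$ such that $(U,\Delta|_U)$ is a simple normal crossing (snc) pair and $A_{Y,\Delta}(v)>0$ whenever the center of $v$ misses $U$. Then $A_{Y,\Delta}\ge0$. As $Y$ is normal, $U$ can be chosen with complement of codimension at least $2$, and we call such a $U$ {\it good}.

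A {\it dlt modification} of $(X,D)$ is a proper birational morphism $\mu:Y\to X$ such that $(Y,\Delta)$ is dlt and $K_Y+\Delta$ is $\mu$-nef. Here $\Delta$ is the sum of the strict transform of $D$ and all exceptional prime divisors.

Besides resolution of singularities, we quote four general results. The proof in \cite{BBNV} relies on them as well.

\begin{enumerate}[label=(\Alph*)]
\item\label{neg} {\it Negativity lemma} \cite[Lemma 3.39]{KM}. Let $p$ be a proper birational morphism of normal varieties and $G$ a $\bQ$-Cartier $\bQ$-divisor on its source. If $-G$ is $p$-nef and $p_*G\ge0$, then $G\ge0$.

\item\label{str} {\it Strata} \cite[Theorem 4.16]{Ko}. Let $(Y,\sum_{i\in S}E_i)$ be dlt. The centers of its lc valuations are exactly its {\it strata}, that is, the irreducible components of the $E_I$ with $\emptyset\neq I\subset S$. In particular, a component $Z$ of $E_I$ meets $U$, has codimension $|I|$, and determines $I=\{i\mid Z\subset E_i\}$.

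\item\label{ox} {\it Existence} (\cite{OX}, see also \cite[Theorem 2.6]{B+}). The pair $(X,D)$ has a projective $\bQ$-factorial dlt modification.

\item\label{dl} {\it Change of variables} (\cite[Lemma 3.4]{DL99}, see also \cite[\S1]{ELM}). Let $\pi:W\to X$ be proper and birational with $W$ smooth, and let $l\ge 2e$. The set of $l$-jets on $W$ of order $e$ along $K_{W/X}$ is a union of fibers of $\pi_l:\sL_l(W)\to\sL_l(X)$, and is a piecewise trivial $\bA^e$-fibration over its image. Two such jets in the same fiber agree at level $l-e$.
\end{enumerate}

\subs{Dlt valuations and weighted strata}\label{subVal} For a dlt modification $\mu:(Y,\Delta)\to(X,D)$, put
$$
P:=K_Y+\Delta-\mu^*(K_X+D)=\sum_{i\in S}(\nu_i-N_i)E_i .
$$
This divisor is $\bQ$-Cartier, $\mu$-nef, and $\mu$-exceptional. By the definition of discrepancies,
\begin{equation}\label{eqA}
A_X(v)=A_{Y,\Delta}(v)+v(D)+v(P)\quad\text{for every valuation }v.
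\end{equation}

\begin{lemma}\label{lemIndep}
We have $N_i>0$ for all $i\in S$, and the function $A_{Y,\Delta}$ is the same for all dlt modifications of $(X,D)$.
\end{lemma}
\begin{proof}
Applying \ref{neg} to $-P$ gives $N_i\ge\nu_i\ge 1$.

Let $(Y',\Delta')$ be a second dlt modification, with divisor $P'$. Take a common resolution $p:W\to Y$, $p':W\to Y'$, and put $G=p^*P-p'^*P'$. Then $-G$ is $p$-nef. The divisor $p_*G$ is $\mu$-exceptional, hence supported on $\Delta$. By \eqref{eqA}, its coefficient along $E_i$ is
$$A_{Y',\Delta'}(\ord_{E_i})-A_{Y,\Delta}(\ord_{E_i})=A_{Y',\Delta'}(\ord_{E_i})\ge0.$$
So $G\ge0$ by \ref{neg}. By symmetry $G=0$, and \eqref{eqA} gives the claim.
\end{proof}

All dlt modifications of $(X,D)$ therefore have the same lc valuations. We denote the set of these by $\mathcal V$.

We will use the following blow-up three times. Let $(U,B)$ be an snc pair, and let $B_1,B_2\le B$ be smooth effective divisors with no common component. Let $\rho:U'\to U$ be the blow-up of $B_1\cap B_2$, with exceptional divisor $F$, and put $B'=(\rho^*B)_{\red}$. Then $(U',B')$ is snc, the strict transforms $B_1'$ and $B_2'$ are disjoint, and
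\begin{equation}\label{eqBl}
B_k'=\rho^*B_k-F\quad(k=1,2),\qquad B'=\rho^*B-F,\qquad K_{U'}+B'=\rho^*(K_U+B).
\end{equation}
The strict transform of any other component of $B$ equals its pull-back. It follows that the two pairs have the same lc valuations, and that $v(F)=\min\{v(B_1),v(B_2)\}$ for all $v$.

\begin{definition}
A {\it weighted stratum} of a dlt pair $(Y,\sum_{i\in S}E_i)$ is a pair $(Z,a)$, where $Z$ is an irreducible component of some $E_I$ with $I\ne\emptyset$, and $a\in\bZ_{>0}^I$. The {\it type} of an lc valuation $v$ is the weighted stratum formed by its center $Z$ and the numbers $a_i=v(E_i)$, $i\in I$. These are defined because, by \ref{str}, $Z$ is a stratum and $Y$ is smooth at its generic point.
\end{definition}

\begin{lemma}\label{lemCount}
Every weighted stratum $(Z,a)$ of a dlt pair $(Y,\Delta)$ is the type of exactly one lc valuation $v$, and $\{v\}=\{Z\}\cL^{|I|-1}$.
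\end{lemma}
\begin{proof}
We induct on $|a|=\sum_i a_i$, for all pairs at once. Write $I=\{1,\dots,r\}$. If $r=1$, then $Z=E_1$, and $v=a_1\ord_{E_1}$ is the unique solution.

Let $r\ge2$ and, say, $a_1\le a_2$. After shrinking $Y$ around the generic point of $Z$, we may assume that the pair is snc, $S=I$, each $E_i$ is principal, $E_1\cap E_2$ is irreducible, and $E_I=Z$. Blow up $E_1\cap E_2$. The preimage of $Z$ is
$$F\cap E_3'\cap\dots\cap E_r'\cong Z\times\bP^1,$$
and $E_2'$ cuts out a section of it over $Z$.

An lc valuation $v$ has type $(Z,a)$ if and only if $v(E_i)=a_i$ for all $i$. By \eqref{eqBl}, this is equivalent to
$$
v(F)=a_1,\qquad v(E_1')=0,\qquad v(E_2')=a_2-a_1,\qquad v(E_k')=a_k\quad(k\ge3).
$$
These equations say that $v$ has type $(Z',a')$ on the blow-up, where $a'$ lists the non-zero values above and $Z'$ is as follows. If $a_1=a_2$, then $Z'=Z\times\bP^1$, of codimension $r-1$. If $a_1<a_2$, then $Z'\cong Z$ is the section, of codimension $r$. Since $|a'|=|a|-a_1$, by induction there is exactly one such $v$, and in both cases $\{v\}=\{Z\}\cL^{r-1}$.
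\end{proof}

\begin{prop}\label{propExtract}
A valuation $\ord_E$ is a dlt valuation if and only if it belongs to $\mathcal V$.
\end{prop}
\begin{proof}
A dlt valuation is given by a boundary component of a dlt modification, so it belongs to $\mathcal V$.

Conversely, let $v=\ord_E\in\mathcal V$. Consider projective dlt modifications $(Y,\Delta)$ with a good open set $U$ and a decomposition $\Delta=B_1+\dots+B_s$ into reduced $\bQ$-Cartier divisors, each of which is smooth on $U$. These exist by \ref{ox}: take for the $B_k$ the components of $\Delta$. The center of $v$ is a stratum and meets $U$, so $v(\Delta)$ is a positive integer. Choose the data so that $v(\Delta)$ is minimal. We show that the center of $v$ is then a component of $\Delta$, which proves the proposition.

Suppose not. Then the center lies on two components of $\Delta$. Since the $B_k$ are smooth on $U$, it lies on two of the $B_k$, say $B_1$ and $B_2$. Choose $d>0$ with $dB_1$ and $dB_2$ Cartier, and let $\rho:Y'\to Y$ be the normalized blow-up of
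$$\cJ=\cO_Y(-dB_1)+\cO_Y(-dB_2).$$
The ideals $(x^d,y^d)$ and $(x,y)^d$ have the same integral closure, so $U':=\rho^{-1}(U)\to U$ is the ordinary blow-up of $B_1\cap B_2\cap U$.

The complement of $U'$ in $Y'$ has codimension at least $2$. Indeed, away from $B_1\cap B_2$ the map $\rho$ is an isomorphism. By \ref{str}, every component of $B_1\cap B_2$ has dimension $n-2$ and meets $U$, so $\dim((B_1\cap B_2)\setminus U)\le n-3$. Finally, the fibers of $\rho$ have dimension at most $1$, because $\cJ$ is locally generated by two elements.

Let $F$, $B_k'$, and $\Delta'=F+\sum_kB_k'$ be the closures in $Y'$ of the corresponding divisors on $U'$. Equalities of divisors on $Y'$ can be checked on $U'$. Hence $\cJ\cO_{Y'}=\cO_{Y'}(-dF)$, the formulas \eqref{eqBl} hold on $Y'$, and $B_k'=\rho^*B_k$ for $k\ge3$. So $F$ and all $B'_k$ are $\bQ$-Cartier, they are smooth on $U'$, and
$$K_{Y'}+\Delta'=\rho^*(K_Y+\Delta).$$
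This divisor is nef over $X$, and $A_{Y',\Delta'}=A_{Y,\Delta}$. If the center of a valuation on $Y'$ misses $U'$, then its center on $Y$ misses $U$. Thus $(Y',\Delta')$ is dlt, with good open set $U'$. The $\rho$-exceptional prime divisors are the components of $F$, so $(Y',\Delta')$ is again a projective dlt modification of $(X,D)$ of the kind considered. But $v(\Delta')=v(\Delta)-v(F)<v(\Delta)$, contradicting minimality.
\end{proof}

\subs{Contact loci and dlt valuations}\label{subArcs} Fix $m\ge1$. For $m\le l\le\infty$, let $\sX_m^l\subset\sL_l(X)$ be the set of $l$-jets (arcs, if $l=\infty$) of order $m$ along $D$, with no condition involving $\Sigma$. Truncation $\sX_m^l\to\sX_m^m$ is a Zariski locally trivial fibration with fiber $\bA^{n(l-m)}$. So taking preimages identifies the irreducible components at all levels.

Let $v=q\cdot\ord_E$ be a valuation with $v(D)=m$. Choose a proper birational morphism $\pi:W\to X$ from a smooth variety on which $E$ is a divisor. Choose also a smooth dense open subset $E^\circ\subset E$ that meets no other component of $\pi^*D+K_{W/X}$. Put
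$$
\sY^l(v):=\{\gamma\in\sL_l(W)\mid\gamma(0)\in E^\circ,\ \ord_\gamma(E)=q\}.
$$
For finite $l$, local coordinates show that this is a Zariski locally trivial fibration over $E^\circ$ with fiber $\bC^*\times\bA^{nl-q}$. Hence it is irreducible, also for $l=\infty$.

Let $C^l(v)$ be the closure of $\pi_l(\sY^l(v))$ in $\sX_m^l$, and write $C(v)=C^\infty(v)$. Then $C^l(v)$ is the closure of the truncation of $C(v)$, and $C(v)$ is the intersection of the preimages of the $C^l(v)$ for $l\gg0$. Shrinking $E^\circ$ does not change these sets, so they depend only on $v$. If $\pi$ is an $m$-separating log resolution, our definition is that of the closed family of arcs attached to $E$ in \cite{B+,BBNV}.

\begin{lemma}\label{lemArcs} Let $v$ be a valuation with $v(D)=m$.
\begin{enumerate}
\item For every non-zero coherent ideal $\fa\subset\cO_X$, we have $v(\fa)=\min_{\gamma\in C(v)}\ord_\gamma(\fa)$. In particular, $C(v)$ determines $v$.
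\item For $l\gg0$, the set $C^l(v)$ has codimension $A_X(v)$ in $\sL_l(X)$, and
$$\{C^l(v)\}\cL^{-ln}=\{v\}\cL^{1-A_X(v)}.$$
\item $\sX_m^\infty$ is a finite union of sets $C(w)$ with $w(D)=m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An arc in $\sY^\infty(v)$ has order at least $v(\fa)$ along $\fa\cO_W$, with equality if its center is a general point of $E$. The condition $\ord_\gamma(\fa)\ge v(\fa)$ is closed, so it holds on all of $C(v)$.

(2) The jets in $\sY^l(v)$ have order $e=q(\nu_E-1)$ along $K_{W/X}$, and membership in $\sY^l(v)$ depends only on the underlying $q$-jet. By \ref{dl}, for $l\gg0$ the set $\sY^l(v)$ is therefore a piecewise trivial $\bA^e$-fibration over its image. Hence
$$\{C^l(v)\}\cL^e=\{\sY^l(v)\}=\{E\}\cL^{nl-q+1}.$$
Both claims follow, since $e+q=A_X(v)$.

(3) Let $\pi:W\to X$ be a log resolution of $(X,D)$ that is an isomorphism over $X\setminus D$, and put $B=(\pi^*D)_{\red}$. An arc $\gamma\in\sX_m^\infty$ lifts to $W$, and the lift has order between $1$ and $m$ along $B$. If its center lies on two components of $B$, blow up their intersection and lift again. By \eqref{eqBl}, the order along the boundary drops. After fewer than $m$ steps the center lies on a single component $E$, and then $\gamma\in C(w)$ for $w=(m/N_E)\ord_E$. There are finitely many choices at each step, so finitely many $w$ occur.
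\end{proof}

\begin{prop}[cf.\ {\cite[Theorem 1.13]{B+}}]\label{propComp}
If $v\in\mathcal V$ and $v(D)=m$, then $C(v)$ is an irreducible component of $\sX_m^\infty$.
\end{prop}
\begin{proof}
By Lemma \ref{lemArcs}(3), an irreducible component containing $C(v)$ has the form $C(w)$ with $w(D)=m$. By Lemma \ref{lemArcs}(1), $v(\fa)\ge w(\fa)$ for all non-zero coherent ideals $\fa\subset\cO_X$.

Take a projective dlt modification $\mu:(Y,\Delta)\to(X,D)$ and a $\mu$-ample Cartier divisor $H$. Since $X$ is smooth, we may replace $H$ by $H-\mu^*\mu_*H$ and so assume that $H$ is exceptional. Let $k>0$ be an integer with $kP$ Cartier. As $P$ is $\mu$-nef, $kP+H$ is $\mu$-ample, so some multiple $L=d(kP+H)$ with $d>0$ is $\mu$-globally generated. Because $L$ is exceptional, $\fa=\mu_*\cO_Y(L)$ is an ideal of $\cO_X$, and global generation means $\fa\cO_Y=\cO_Y(L)$. Thus
$$v(L)=-v(\fa)\le-w(\fa)=w(L).$$
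Dividing by $dk$ and letting $k\to\infty$ gives $v(P)\le w(P)$. Since $A_{Y,\Delta}(v)=0\le A_{Y,\Delta}(w)$, equation \eqref{eqA} now yields
$$
A_X(v)=m+v(P)\le m+w(P)\le A_X(w).
$$
By Lemma \ref{lemArcs}(2), $\dim C^l(v)\ge\dim C^l(w)$ for $l\gg0$. The inclusion $C^l(v)\subset C^l(w)$ of irreducible closed sets is therefore an equality for $l\gg 0$, and $C(v)=C(w)$.
\end{proof}

\subs{Proof of Theorem \ref{thmMain}}\label{subProof} Let $\mathcal V_\Sigma$ be the set of $v\in\mathcal V$ whose center on $X$ lies in $\Sigma$. By Proposition \ref{propExtract}, the map $\ord_E\mapsto(m/N_E)\ord_E$ is a bijection from the dlt $m$-valuations with center in $\Sigma$ onto the set of $v\in\mathcal V_\Sigma$ with $v(D)=m$.

For such $v$, the set $C^m(v)$ is an irreducible component of $\sX_m^m$ by Proposition \ref{propComp}. It lies in the closed subset $\sX_m(X,D,\Sigma)$, so it is a component of that subset too. By definition, $\sX_m^{\dlt}$ is the union of these $C^m(v)$, and they are pairwise distinct by Lemma \ref{lemArcs}(1). Since $C(v)$ is a component, $C^l(v)$ is the full preimage of $C^m(v)$, so $\{C^m(v)\}\cL^{-mn}=\{C^l(v)\}\cL^{-ln}$ for all finite $l\ge m$. Lemma \ref{lemArcs}(2) now gives
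\begin{equation}\label{eqSum}
Z^{\bir}_{X,D,\Sigma}(T)=\sum_{v\in\mathcal V_\Sigma}\{v\}\cL^{1-A_X(v)}T^{v(D)}.
\end{equation}

Let $\mu:(Y,\Delta)\to(X,D)$ be the given dlt modification. By Lemmas \ref{lemIndep} and \ref{lemCount}, taking types is a bijection from $\mathcal V_\Sigma$ onto the set of weighted strata $(Z,a)$ of $(Y,\Delta)$ with $\mu(Z)\subset\Sigma$. If $v$ has type $(Z,a)$, then Lemma \ref{lemCount} and \eqref{eqA} give
$$
\{v\}\cL=\{Z\}\cL^{|I|},\qquad v(D)=\sum_{i\in I}a_iN_i,\qquad A_X(v)=v(D)+v(P)=\sum_{i\in I}a_i\nu_i.
$$
So the valuations with center $Z$ contribute to \eqref{eqSum} the sum
$$
\{Z\}\cL^{|I|}\sum_{a\in\bZ_{>0}^I}\ \prod_{i\in I}\left(\cL^{-\nu_i}T^{N_i}\right)^{a_i}=\{Z\}\prod_{i\in I}\frac{\cL}{\cL^{\nu_i}T^{-N_i}-1},
$$
which converges $T$-adically because all $N_i>0$. Summing over $Z$ proves the first formula. The inequalities $N_i>0$ also show that every stratum maps into $D$, and the second formula follows. \qed

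\begin{remark}
The evaluation of the sum in \eqref{eqSum} on $(Y,\Delta)$ uses only that the pair is dlt and that all $N_i>0$. So for every dlt resolution with all $N_i>0$, whether or not $K_Y+\Delta$ is nef, the right-hand side of Theorem \ref{thmMain} is the same kind of sum over the lc valuations of $(Y,\Delta)$. Its invariance under crepant-birational equivalence, cf.\ \cite[Proposition 2.6]{BBNV}, is then immediate.
\end{remark}

\begin{thebibliography}{BBNV}

\bibitem[BBNV]{BBNV} T. Biesbrouck, N. Budur, J. Nicaise, W. Veys, {\it Birational zeta functions.} arXiv:2509.03352.

\bibitem[B+]{B+} N. Budur, J. de la Bodega, E. de Lorenzo Poza, J. Fern\'andez de Bobadilla, T. Pe{\l}ka, {\it On the embedded Nash problem.} Forum Math. Pi 12 (2024). arXiv:2208.08546.

\bibitem[BFLN]{BFLN} N. Budur, J. Fern\'andez de Bobadilla, Q. T. L\^e, H. D. Nguyen, {\it Cohomology of contact loci.} J. Differential Geom. 120 (2022), 389--409. arXiv:1911.08213.

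\bibitem[dFKX]{dFKX} T. de Fernex, J. Koll\'ar, C. Xu, {\it The dual complex of singularities.} Adv. Stud. Pure Math. 74 (2017), 103--129.

\bibitem[DL98]{DL98} J. Denef, F. Loeser, {\it Motivic Igusa zeta functions.} J. Algebraic Geom. 7 (1998), 505--537.

\bibitem[DL99]{DL99} J. Denef, F. Loeser, {\it Germs of arcs on singular algebraic varieties and motivic integration.} Invent. Math. 135 (1999), 201--232.

\bibitem[ELM]{ELM} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, {\it Contact loci in arc spaces.} Compos. Math. 140 (2004), 1229--1244.

\bibitem[Ko]{Ko} J. Koll\'ar, {\it Singularities of the minimal model program.} Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties.} Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[OX]{OX} Y. Odaka, C. Xu, {\it Log-canonical models of singular pairs and its applications.} Math. Res. Lett. 19 (2012), 325--334.

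\end{thebibliography}

\end{document}
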